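\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Constructing $(2,1)$-tight Graphs]{A Short Proof of the Inductive Construction of $(2,1)$-tight Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nixon and Owen showed that the simple $(2,1)$-tight graphs are generated from two base graphs by the Henneberg moves together with vertex-to-$K_4$, edge-to-$K_3$ and edge joining moves. We give a short, self-contained proof. Their theory of triangle sequences, and the case analysis that ends it, are replaced by a count of edges in the neighbourhoods of two adjacent vertices. The same count gives their construction of the simple $(2,2)$-tight graphs.
\end{abstract}
\maketitle

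\section{Introduction}

This note gives a short proof of the theorem of Nixon and Owen \cite{NO} which builds every simple $(2,1)$-tight graph from two small graphs. All our graphs are finite and have at least one vertex.

\begin{defn}[see Lee and Streinu \cite{LS}]
Let $\ell\in\{1,2,3\}$. A simple graph $G=(V,E)$ is {\rm $(2,\ell)$-sparse} if each subgraph $(V',E')$ with $E'\neq\emptyset$ has $|E'|\leq 2|V'|-\ell$. If moreover $|E|=2|V|-\ell$ then $G$ is {\rm $(2,\ell)$-tight}.
\end{defn}

These counts come from the rigidity of bar-joint frameworks. The $(2,3)$-tight graphs are generated from $K_2$ by the two Henneberg moves, and they describe generic minimal rigidity in the plane \cite{Hen,Lam}. The simple $(2,2)$-tight graphs play the same role on the cylinder \cite{NOP1}, and the simple $(2,1)$-tight graphs do so on surfaces such as the cone and the torus \cite{NOP2}. For these two classes the Henneberg moves no longer suffice.

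Let $K_5\setminus e$ be $K_5$ with one edge deleted, and let $K_4\sqcup K_4$ consist of two copies of $K_4$ which share exactly two vertices and the edge between them. We call these two graphs the \emph{base graphs}. The theorem to be proved is the following; its moves are recalled in Section \ref{sec:tight}.

\begin{thm}[Nixon and Owen \cite{NO}]\label{thm:21}
Let $G$ be a simple graph. These statements are equivalent:
\begin{enumerate}
\item $G$ is $(2,1)$-tight,
\item $G$ is derivable from the base graphs by Henneberg 1, Henneberg 2, vertex-to-$K_4$, edge-to-$K_3$ and edge joining moves,
\item the edges of $G$ can be partitioned into a spanning tree $T$ and a spanning subgraph $P$ each of whose components has exactly one cycle.
\end{enumerate}
\end{thm}

The companion result for $\ell=2$ comes out of the same argument.

\begin{thm}[Nixon and Owen \cite{NO}]\label{thm:22}
Let $G$ be a simple graph with at least two vertices. These statements are equivalent:
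\begin{enumerate}
\item $G$ is $(2,2)$-tight,
\item $G$ is derivable from $K_4$ by Henneberg 1, Henneberg 2, vertex-to-$K_4$ and edge-to-$K_3$ moves.
\end{enumerate}
\end{thm}

The hard case in both theorems is a copy of $K_4$ whose contraction would create parallel edges. Nixon and Owen treat it by means of \emph{triangle sequences}, which are subgraphs grown one triangle at a time. They develop the structure of these sequences, estimate how many boundary edges can form triangles with chords, deduce that a maximal sequence has at most six vertices, and then inspect the remaining configurations \cite[Definition 3.5 and Lemmas 3.6--3.10]{NO}. We know of no other proof of Theorem \ref{thm:21}. The closest work is that of Nixon, Owen and Power \cite[Theorem 1.2]{NOP2}, who dispose of the hard case quickly by allowing a vertex-to-$4$-cycle move in place of the edge-to-$K_3$ move. That gives a different characterisation, with $K_5\setminus e$ as its only base graph.

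We keep the original moves, and replace all of the work on triangle sequences by Lemma \ref{lem:key}. In the hard case some edge $ab$ of the $K_4$ lies in a third triangle. Consider the component containing $b$ of the graph induced on the neighbours of $a$. Either this component has a leaf, which supplies an edge to contract, or together with $a$ it spans a tight subgraph. The same holds with $a$ and $b$ interchanged. Intersecting the two tight subgraphs shows that the common neighbours of $a$ and $b$ span exactly two edges. If these edges meet we have found $K_5\setminus e$, and if not we have found $K_4\sqcup K_4$.

This argument is the new part of the paper. The plan of the induction and Lemmas \ref{lem:degree}, \ref{lem:contract} and \ref{lem:join} come from \cite[Lemmas 3.1--3.4 and 3.12]{NO}, and we prove them in full. The equivalence of (1) and (3) in Theorem \ref{thm:21} is a case of a theorem of Whiteley \cite{Whi1}. We include a proof by the standard method of orientations, for which see \cite{Hak,LS,ST}. The only outside result we use is Hall's theorem, and it is needed only for that equivalence.

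Section \ref{sec:tight} sets out the moves and proves the easy implications. Section \ref{sec:constr} shows that the moves suffice, and Section \ref{sec:further} comments on the scope of the method.

\section{Simple $(2,\ell)$-tight Graphs}\label{sec:tight}

From now on $\ell\in\{1,2\}$ and $G=(V,E)$ is simple. We write $N(v)$ for the set of neighbours of $v$ and $d(v)$ for its degree, and we abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$. For $X\subseteq V$ let $i(X)$ be the number of edges spanned by $X$, and put
\[ f(X)=2|X|-i(X). \]
The same function for a graph $G'$ is written $f'$. Thus $G$ is $(2,\ell)$-sparse exactly when $f(X)\geq\ell$ for all non-empty $X$. In that case we call a set $X$ \emph{tight} if $f(X)=\ell$. Note that
\begin{equation}\label{eq:add}
f(X+v)=f(X)+2-|N(v)\cap X| \qquad (v\notin X).
\end{equation}
We shall use the following standard fact.

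\begin{lem}\label{lem:uncross}
In a $(2,\ell)$-sparse graph, if two tight sets $X,Y$ intersect then $X\cup Y$ and $X\cap Y$ are tight.
\end{lem}

\begin{proof}
As $i(X\cup Y)+i(X\cap Y)\geq i(X)+i(Y)$, we have $f(X\cup Y)+f(X\cap Y)\leq 2\ell$. Both terms are at least $\ell$.
\end{proof}

A set of $s$ vertices with $1\leq s\leq 4$ spans at most $\binom{s}{2}\leq 2(s-1)$ edges, so it has $f\geq 2$. The base graphs have $9$ edges on $5$ vertices and $11$ edges on $6$ vertices, and any five vertices of the latter span at most $8$ edges. Hence \emph{each base graph is $(2,1)$-tight and no proper subset of its vertices is tight}.

The five moves are as follows.
\begin{itemize}
\item \emph{Henneberg 1.} Add a new vertex joined to two distinct vertices.
\item \emph{Henneberg 2.} Delete an edge $xy$, and add a new vertex joined to $x$, $y$ and a third vertex.
\item \emph{Vertex-to-$K_4$.} Replace a vertex $v$ by a copy of $K_4$, and replace each edge $xv$ by one edge from $x$ to some vertex of this copy.
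\item \emph{Edge-to-$K_3$} (vertex splitting \cite{Whi2}). Given an edge $tv$, replace $v$ by two adjacent vertices $v_1,v_2$, both joined to $t$. Replace each edge $xv$ with $x\neq t$ by exactly one of $xv_1,xv_2$.
\item \emph{Edge joining.} Add one edge between two vertex-disjoint $(2,1)$-tight graphs.
\end{itemize}
We call the first four moves \emph{local}. In a derivation, edge joining is applied to two graphs which have both been derived already.

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in Theorems \ref{thm:21} and \ref{thm:22}]
The initial graphs are tight and all the moves preserve simplicity. Suppose that a local move takes a $(2,\ell)$-tight graph $G$ to $G'$. It adds twice as many edges as vertices, so only sparsity needs checking. Let $S$ be the set of new vertices and let $X\subseteq V(G')$ with $|X|\geq 2$.

If $X$ misses $S$ then $f'(X)\geq f(X)$. Otherwise put $s=|X\cap S|\geq 1$. After a Henneberg move, $X$ spans at most two more edges than $X\setminus S$ did in $G$, because if $X$ contains three neighbours of the new vertex then it contains both ends of the deleted edge. After either of the other local moves, $X$ spans at most $2(s-1)$ more edges than $(X\setminus S)+v$ did in $G$. So $f'(X)\geq f(X\setminus S)$ or $f'(X)\geq f((X\setminus S)+v)$ respectively, and in every case $f'(X)\geq\ell$.

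After an edge joining move, a non-empty set within one side has $f\geq 1$. A set meeting both sides has $f\geq 1+1-1$, with equality for the whole vertex set.
\end{proof}

Hall's theorem \cite{Hall} states that a finite family of sets has distinct representatives if, for every $k$, any $k$ of the sets together contain at least $k$ elements.

\begin{proof}[Proof of $(1)\Leftrightarrow(3)$ in Theorem \ref{thm:21}]
Given (3), a non-empty set $X$ spans at most $|X|-1$ edges of $T$ and at most $|X|$ edges of $P$, with equality in both when $X=V$. This is (1).

Given (1), place one token on a vertex $r$ and two on every other vertex, making $|E|$ tokens in all. If $X$ is the set of ends of $k\geq 1$ edges then $X$ carries at least $2|X|-1\geq k$ tokens. By Hall's theorem we can match the edges bijectively to tokens at their ends. Direct each edge towards its token, so that $r$ has in-degree $1$ and every other vertex has in-degree $2$.

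Let $U$ be the set of vertices not reachable from $r$ by a directed path. No edge enters $U$ from outside, so $i(U)=2|U|$ and sparsity forces $U=\emptyset$. Hence there is a spanning tree $T$ directed away from $r$. In $P=G-E(T)$ all in-degrees equal $1$. Each component of $P$ therefore has as many edges as vertices, and so has exactly one cycle.
\end{proof}

\section{Construction Theory}\label{sec:constr}

It remains to prove $(1)\Rightarrow(2)$. Call a simple $(2,\ell)$-tight graph \emph{irreducible} if it cannot be obtained from a simple $(2,\ell)$-tight graph by a local move. Note that $K_1$ is $(2,2)$-tight, so $K_4$ is not irreducible. The first two lemmas record what prevents each local move from being undone.

\begin{lem}\label{lem:degree}
Let $G$ be irreducible with $|V|\geq 2$. Then every vertex $v$ of degree at most $3$ lies in a copy of $K_4$.
\end{lem}

\begin{proof}
By \eqref{eq:add}, $f(V-v)=\ell+d(v)-2$, so $d(v)\geq 2$. If $d(v)=2$ then $G-v$ is $(2,\ell)$-tight and gives $G$ by a Henneberg 1 move. Hence $v$ has three neighbours $x,y,z$.

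If two of them, $p$ and $q$, are non-adjacent then $G-v+pq$ is simple, has $2|V-v|-\ell$ edges and gives $G$ by a Henneberg 2 move. It is therefore not sparse, which means that some tight subset of $V-v$ contains $p$ and $q$.

Suppose that $xy\notin E$, say, and let $Y$ be a maximal tight subset of $V-v$ containing $x$ and $y$. Then $z\notin Y$, since otherwise $f(Y+v)=\ell-1$. If $z$ is adjacent to both $x$ and $y$ then $Y+z$ is tight. If not, some tight $Z\subseteq V-v$ contains $z$ and one of $x,y$, and $Y\cup Z$ is tight by Lemma \ref{lem:uncross}. Both conclusions contradict maximality.
\end{proof}

\begin{lem}\label{lem:contract}
Let $G$ be irreducible.
\begin{enumerate}
\item[(i)] If $K$ is a copy of $K_4$ in $G$, then some vertex outside $K$ has at least two neighbours in $K$.
\item[(ii)] If the ends of an edge $au$ have exactly one common neighbour $t$, then some tight set contains $a$ and $u$ but not $t$.
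\end{enumerate}
\end{lem}

\begin{proof}
Put $S=V(K)$ in (i) and $S=\{a,u\}$ in (ii). Form a simple graph $G'$ by replacing $S$ with one vertex $v$, joined to each vertex outside $S$ that has a neighbour in $S$. On sets avoiding $v$ the functions $f'$ and $f$ agree. Every other vertex set of $G'$ has the form $X'=(X\setminus S)+v$ with $S\subseteq X\subseteq V$.

If (i) fails then $G$ arises from $G'$ by a vertex-to-$K_4$ move. Passing from $X$ to $X'$ loses three vertices and six edges, so $f'(X')=f(X)$. Thus $G'$ is $(2,\ell)$-tight, a contradiction.

In (ii), $G$ arises from $G'$ by an edge-to-$K_3$ move on $tv$. Here $f'(X')=f(X)$ if $t\in X$, and $f'(X')=f(X)-1$ if $t\notin X$. In particular $f'(V(G'))=\ell$. As $G$ is irreducible, $G'$ is not sparse, so some $X\supseteq S$ with $t\notin X$ is tight.
\end{proof}

We come to the main step.

\begin{lem}\label{lem:key}
Let $G$ be irreducible and let $K$ be a copy of $K_4$ in $G$. Then $\ell=1$ and $K$ lies in a copy of a base graph.
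\end{lem}

\begin{proof}
By Lemma \ref{lem:contract}(i) we may label the vertices of $K$ as $a,b,c,d$ so that some vertex $w$ outside $K$ is adjacent to $a$ and $b$. Let $L$ be the component containing $b$ of the graph induced on $N(a)$, and put $X_a=V(L)+a$. Then $L$ contains $w$ and the triangle $bcd$. Since $L$ is connected and has a cycle,
\[ f(X_a)=2+|V(L)|-|E(L)|\leq 2. \]

Suppose that equality holds. Then $bcd$ is the only cycle of $L$. Orient it cyclically and direct all other edges of $L$ towards it, so that each vertex $x$ of $L$ is the tail of exactly one edge $e_x$ (Figure \ref{fig:link}). As $w$ is not on the cycle, $L$ has a leaf $u$, say with $e_u=ut$. Then $t$ is the only common neighbour of $a$ and $u$ in $G$, so by Lemma \ref{lem:contract}(ii) some tight set $Y$ contains $a$ and $u$ but not $t$. Put $Z=V(L)\setminus Y$. The $2|Z|+1$ edges
\[ ax \quad (x\in Z),\qquad e_x \quad (x\in Z),\qquad e_u \]
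are distinct, and each is spanned by $Y\cup Z$ but not by $Y$. Thus $f(Y\cup Z)\leq\ell-1$, a contradiction.

Hence $f(X_a)\leq 1$, so $\ell=1$ and $X_a$ is tight. Interchanging $a$ and $b$ gives a tight set $X_b$ in the same way. Let $C=N(a)\cap N(b)$. Each vertex of $C$ is joined to $b$ within $N(a)$, so $C\subseteq X_a$, and likewise $C\subseteq X_b$. It follows that $X_a\cap X_b=C\cup\{a,b\}$, and Lemma \ref{lem:uncross} gives
\[ 1=f(C\cup\{a,b\})=2(|C|+2)-\bigl(1+2|C|+i(C)\bigr)=3-i(C). \]
So $C$ spans exactly two edges, one of which is $cd$. Together with $a$ and $b$, their ends span $K_5\setminus e$ if the two edges meet, and $K_4\sqcup K_4$ if they do not.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,
  vx/.style={circle,fill,inner sep=2pt}]
\node[vx,label=left:$c$] (c) at (0,0.8) {};
\node[vx,label=left:$d$] (d) at (0,-0.8) {};
\node[vx,label=below:$b$] (b) at (1.4,0) {};
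\node[vx,label=below:$w$] (w) at (3,0) {};
\node[vx,label=below:$t$] (t) at (4.6,0) {};
\node[vx,label=below:$u$] (u) at (6.2,0) {};
\node[vx] (x) at (4,1) {};
\draw[->] (b) -- (c);
\draw[->] (c) -- (d);
\draw[->] (d) -- (b);
\draw[->] (w) -- (b);
\draw[->] (t) -- (w);
\draw[->] (x) -- (w);
\draw[->] (u) -- node[above] {$e_u$} (t);
\end{tikzpicture}
\caption{One possibility for $L$ when $f(X_a)=2$. The vertex $a$, which is not drawn, is adjacent to every vertex shown.}
\label{fig:link}
\end{figure}

A degree count now locates an edge joining move.

\begin{lem}\label{lem:join}
An irreducible $(2,1)$-tight graph $G$ is a base graph, or is obtained by edge joining from a base graph and a $(2,1)$-tight graph.
\end{lem}

\begin{proof}
Let $B_1,\dots,B_n$ be the distinct vertex sets of the copies of base graphs in $G$. By sparsity each copy is an induced subgraph, so each $B_j$ is tight and has no tight proper subset. By Lemma \ref{lem:uncross} the $B_j$ are pairwise disjoint. By Lemmas \ref{lem:degree} and \ref{lem:key} every vertex outside them has degree at least $4$.

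Let $\delta(X)$ be the number of edges with exactly one end in $X$. Then $\sum_{v\in X}(4-d(v))=2f(X)-\delta(X)$, and so
\[ 2=\sum_{v\in V}(4-d(v))\leq\sum_{j=1}^n\bigl(2-\delta(B_j)\bigr). \]
Hence some $B=B_j$ has $\delta(B)\leq 1$. If $B=V$ then $G$ is a base graph. Otherwise the identity $f(V)=f(B)+f(V\setminus B)-\delta(B)$ gives $\delta(B)=f(V\setminus B)\geq 1$. So $V\setminus B$ is tight and exactly one edge joins it to $B$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorems \ref{thm:21} and \ref{thm:22}]
By Lemma \ref{lem:join}, a simple $(2,1)$-tight graph other than a base graph is obtained from one or two smaller such graphs by one of the five moves. Induction on $|V|$ completes the proof of Theorem \ref{thm:21}.

A simple $(2,2)$-tight graph other than $K_1$ has a vertex of degree at most $3$, since $|E|<2|V|$. By Lemmas \ref{lem:degree} and \ref{lem:key} it is not irreducible. By induction it is derivable from $K_1$ by local moves. The only local move that applies to $K_1$ produces $K_4$, and Theorem \ref{thm:22} follows.
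\end{proof}

\section{Further Work}\label{sec:further}

Triangle sequences also appear, in a version for gain graphs, in the work of Kitson, Nixon and Schulze on symmetric frameworks in normed spaces \cite{KNS}. It may be that a neighbourhood count can shorten that argument as well; we have not checked this.

Our proof does not extend as it stands to simple $(2,0)$-tight graphs, a class raised in \cite{NO}. Such a graph need not have a vertex of degree less than $4$. Moreover, when $\ell=0$ the bound $f(X_a)\leq 1$ in Lemma \ref{lem:key} no longer makes $X_a$ tight.

\end{document}
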